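\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}\newcommand{\K}{\mathcal K}
\newcommand{\Lp}{\mathcal L}\newcommand{\Q}{\mathcal Q}\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}\newcommand{\U}{\mathcal U}\newcommand{\Ss}{\mathcal S}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\vf}{\varphi}\newcommand{\ve}{\varepsilon}\newcommand{\vs}{\varsigma}
\newcommand{\dv}{\operatorname{div}}\newcommand{\osc}{\operatorname{osc}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\begin{document}
\title{Optimal moduli of continuity for deformations of the Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

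\begin{abstract}
We study how the variance in the central limit theorem for the periodic Lorentz gas
depends on the scatterers. For H\"older observables of exponent $\gamma<1$ it is
$\gamma$-H\"older in the table, and for observables in the Zygmund class it is
log-Lipschitz. The horizon may be finite or infinite and may change under the
deformation. Both moduli are optimal along every nontrivial smooth deformation, and
Lipschitz dependence fails for some $\C^1$ observable. We also prove that the law of
a finite orbit segment is Lipschitz in the table, which improves the known H\"older
exponents for eigenvalues of the transfer operator.
\end{abstract}
\maketitle

\section{Introduction}

The billiard map of a periodic Lorentz gas is ergodic and mixing \cite{Si}, and its
correlations decay exponentially whether the horizon is finite \cite{Yo} or infinite
\cite{Ch}. Demers and Zhang \cite{DZ1} constructed Banach spaces on which its transfer
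operator has a spectral gap; see \cite{DL} for later developments. In particular,
H\"older observables obey a central limit theorem, with variance given by the
Green--Kubo series.

Two earlier results describe how this variance responds to a change of size $\Delta$
in the table. Chernov and Dolgopyat \cite[Chapter 5]{CD} translated a disk in a
finite horizon table with $\C^4$ boundary and obtained the bound
$C\Delta\log(1/\Delta)$ for a smooth observable. Demers and Zhang \cite{DZ2} treated
general deformations, H\"older observables and arbitrary horizon. Using the
perturbation theory of Keller and Liverani \cite{KL}, they proved that all the
spectral data are H\"older continuous, with an exponent which is at most $1/90$ in
this generality. Related work includes \cite{KHK} on transport coefficients of
interval maps, \cite{BKL} on rough observables for smooth hyperbolic attractors, and
\cite{Ca} on linear response for billiards with small holes.

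In this paper we find the optimal modulus of continuity for the deformations and the
H\"older observables of \cite{DZ2}. With no assumption on the horizon, we show:
\begin{itemize}
\item[(i)] the law of $n$ consecutive collisions changes by $O(n\Delta)$;
\item[(ii)] the variance changes by $O(\Delta^\gamma)$ for observables in
$\C^\gamma$, $0<\gamma<1$, and by $O(\Delta\log(1/\Delta))$ for observables in the
Zygmund class;
\item[(iii)] neither bound in (ii) can be improved along any nontrivial smooth
deformation, and along each such deformation the variance of some $\C^1$ observable
is not Lipschitz.
\end{itemize}
We do not decide whether the logarithm is needed for $\C^\infty$ observables, and we
do not treat the external forces, kicks and random perturbations of \cite{DZ2}.

The spectral gap of \cite{DZ1,DZ2} is our main input. The plan for the upper bound
comes from \cite{CD}, with roots in \cite{Ru}: truncate the Green--Kubo series, split
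the perturbation into stable and unstable parts, and integrate by parts. Smoothing a
rough observable at the scale of the perturbation is also a known device \cite{BKL}.
What we add is a variation formula that is uniform in the horizon, a bound on Birkhoff
sums at each separate scale, which removes all logarithmic losses for $\gamma<1$, and
the lower bounds.

Section~\ref{results} states the results and Section~\ref{prelim} collects
preliminary estimates. Statements (i), (ii) and (iii) are proved in
Sections~\ref{finite}, \ref{upper} and \ref{lower} respectively.

\section{Setting and Results}\label{results}

\subsection{Tables and observables}
Fix circles $I_1,\dots,I_d$ and constants $\tau_*,\K_*,E_*>0$. A \emph{table} $Q$
consists of clockwise arclength parametrizations $u_i:I_i\to\R^2$ of the boundaries of
convex bodies $\Gamma_i$. Its \emph{scatterers} are the translates of the $\Gamma_i$ by
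$\Z^2$. Let $\Q=\Q(\tau_*,\K_*,E_*)$ be the set of tables whose scatterers are at
least $\tau_*$ apart, have curvature $\K\in[\K_*,\K_*^{-1}]$, and satisfy
$|u_i|_{\C^3}\le E_*$. This is the class of \cite[Section 2.3]{DZ2}, and as there we put
\[
\Delta(Q,Q')=\sum_i|u_i-u_i'|_{\C^2}.
\]
All the billiard maps $T_Q$ act on $M=\bigcup_iI_i\times[-\frac\pi2,\frac\pi2]$ and
preserve the probability measure $\mu$ proportional to $\cos\vf\,dr\,d\vf$. The
involution $\iota(r,\vf)=(r,-\vf)$ reverses time: $\iota T_Q\iota=T_Q^{-1}$. The
transfer operator is $\Lp_Qh=h\circ T_Q^{-1}$. We identify a function $h$ with the
distribution $h(g)=\mu(hg)$.

We regard $M$ as a subset of the union of tori
$\widehat M=\bigcup_iI_i\times\R/2\pi\Z$. For $0<\gamma\le1$, let $\C_*^\gamma$ be the
space of continuous real functions on $\widehat M$ with
\[
\|f\|_\gamma=|f|_\infty+\sup_{x,\,y\ne0}|y|^{-\gamma}|f(x+y)+f(x-y)-2f(x)|<\infty .
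\]
For $\gamma<1$ their restrictions to $M$ are exactly the $\gamma$-H\"older functions.
The space $\C^1_*$ is the Zygmund class, which contains the Lipschitz functions.

\subsection{Finite orbits and spectral data}

\begin{theorem}\label{thm:finite}
There is $C>0$ with the following property. If $Q,Q'\in\Q$, $n\ge1$, and
$\Psi:M^{n+1}\to\R$ has Lipschitz constant $l_k$ in its $k$th variable, then
\[
\Big|\int\Psi(x,T_Qx,\dots,T_Q^nx)\,d\mu-\int\Psi(x,T_{Q'}x,\dots,T_{Q'}^nx)\,d\mu\Big|
\le C\Delta(Q,Q')\Big(\sum_kl_k+n|\Psi|_\infty\Big).
\]
\end{theorem}

Let $\B$ be any of the Banach spaces associated with $\Q$ in \cite{DZ2}, and let
$\sigma<1$ be the rate in the uniform Lasota--Yorke inequality of
\cite[Theorem 2.2]{DZ2}.

\begin{cor}\label{cor:spec}
Let $\varrho$ be an eigenvalue of $\Lp_{Q_*}$ with $|\varrho|>\sigma$, and let $\Pi_Q$
be the spectral projection of $\Lp_Q$ for a small circle about $\varrho$. If
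$0<s<1-\log|\varrho|/\log\sigma$, then for $Q,Q'\in\Q$ near $Q_*$,
\[
|(\Pi_Q-\Pi_{Q'})f(g)|\le C\Delta(Q,Q')^s|f|_{\C^1}|g|_{\C^1}.
\]
If $\varrho$ is simple, the perturbed eigenvalue is $s$-H\"older in $Q$.
\end{cor}

The exponent given by \cite[Theorems 2.1, 2.3 and 2.6]{DZ2} is $s\beta/15$ with
$\beta\le1/6$, although there the projections are compared in a stronger norm.

\subsection{The variance}
Write $\bar f=f-\mu(f)$ and
\[
\vs_Q(f,g)=\sum_{n\in\Z}\mu(\bar f\cdot\bar g\circ T_Q^n),\qquad\vs_Q^2(f)=\vs_Q(f,f).
\]
Let $\omega_\gamma(s)=s^\gamma$ for $0<\gamma<1$, and $\omega_1(s)=s\log(e+1/s)$.

\begin{theorem}\label{thm:var}
Let $0<\gamma\le1$ and $Q_*\in\Q$. There are a neighborhood $\mathcal N$ of $Q_*$ in
$(\Q,\Delta)$ and $C>0$ such that for $Q,Q'\in\mathcal N$ and $f,g\in\C_*^\gamma$,
\[
|\vs_Q(f,g)-\vs_{Q'}(f,g)|\le C\,\omega_\gamma(\Delta(Q,Q'))\,\|f\|_\gamma\|g\|_\gamma .
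\]
\end{theorem}

By a finite covering, the same bound holds on every compact subset of $\Q$, for
example along a path on which a corridor opens. The case $\gamma=1$ contains the
estimate of \cite{CD}.

\begin{theorem}\label{thm:sharp}
Let $(Q_t)_{t\in[0,1]}$ be a path in $\Q$ whose parametrizations are $\C^\infty$ in
$(t,r)$. Suppose that the initial velocity $\partial_tu_i(r)|_{t=0}$ is not a single
vector independent of $i$ and $r$.
\begin{itemize}
\item[(a)] For every $0<\gamma\le1$ there is $f\in\C_*^\gamma$ with
$\displaystyle\limsup_{t\to0}|\vs^2_{Q_t}(f)-\vs^2_{Q_0}(f)|/\omega_\gamma(t)>0$.
\item[(b)] There is $f\in\C^1(\widehat M)$ with
$\displaystyle\limsup_{t\to0}|\vs^2_{Q_t}(f)-\vs^2_{Q_0}(f)|/t=\infty$.
\end{itemize}
\end{theorem}

The hypothesis excludes only paths that start as a translation of the whole table.
Since $\Delta(Q_t,Q_0)\le Ct$, part (a) shows that Theorem~\ref{thm:var} is optimal
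for every $\gamma\in(0,1]$.

\section{Preliminary Estimates}\label{prelim}

\subsection{Paths of tables and the derivative}
A dot denotes the derivative in the path parameter $t$.

\begin{lemma}\label{lem:path}
There is $E^+$ such that any $Q_0,Q_1\in\Q$ with $\ve=\Delta(Q_0,Q_1)$ sufficiently
small are joined by a path $Q_t$ in $\Q(\tau_*/2,\K_*/2,E^+)$ which is $\C^1$ with
values in $\C^2$ and satisfies $|\dot u_i|_{\C^2}\le C\ve$.
\end{lemma}

\begin{proof}
Interpolate the parametrizations linearly. Rescale each curve about its point $r=0$
to restore its length, and call it $v_t$. Let $s_t(r)=\int_0^r|v_t'|$ and
$u_t=v_t\circ s_t^{-1}$. The functions $v_t,s_t$ are bounded in $\C^3$, while
$\dot v_t,\dot s_t$ are $O(\ve)$ in $\C^2$. Hence
$\dot u_t=(\dot v_t-v_t'\dot s_t/s_t')\circ s_t^{-1}$ is $O(\ve)$ in $\C^2$. In
particular, distances and curvatures change by $O(\ve)$.
\end{proof}

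From now on we work in this larger class and rename it $\Q(\tau_*,\K_*,E_*)$. We write
$T_t,\Lp_t$ for the map and the operator of $Q_t$.

Consider a flight of length $\tau$ and direction $v$ from $x=(r,\vf)$ to
$x_1=(r_1,\vf_1)$. Put $c=\cos\vf$, and use the subscript $1$ for quantities at $x_1$.
Let $\theta$ and $\nu$ be the clockwise angles of $v$ and of the outer normal, and let
$\perp$ denote the clockwise quarter turn. Then $\theta=\nu+\vf=\nu_1+\pi-\vf_1$ and
$u_1-u=\tau v$, where $u,u_1$ are the endpoints. Differentiating,
\begin{equation}\label{eq:var}
\begin{split}
d\theta&=\K\,dr+d\vf+\dot\nu\,dt=\K_1\,dr_1-d\vf_1+\dot\nu_1\,dt,\\
\tau\,d\theta&=-c\,dr-c_1\,dr_1+(\dot u_1-\dot u)\cdot v^\perp\,dt .
\end{split}
\end{equation}
Along the path of Lemma~\ref{lem:path}, $|\dot\nu|_{\C^1}\le C\ve$. For $dt=0$ we get
the usual formula \cite{CM}
\begin{equation}\label{eq:DT}
DT=-\frac1{c_1}\begin{pmatrix}\tau\K+c&\tau\\
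\tau\K\K_1+\K_1c+\K c_1&\tau\K_1+c_1\end{pmatrix},\qquad\det DT=\frac c{c_1}.
\end{equation}
The entries of $-DT$ are bounded below by a positive constant. A vector of slope
$\V\in[\K_*,\K_*^{-1}+\tau_*^{-1}]$ goes to one of slope $\V_1$ in the same interval,
and $|dr|$ is multiplied by $J$, where
\begin{equation}\label{eq:slope}
\V_1=\K_1+\frac{c_1}{\tau+c/(\K+\V)},\qquad J=\frac{c+\tau(\K+\V)}{c_1}.
\end{equation}
Now let $(x_k)$ be an orbit of any sequence of maps from $\Q$. Let $J_{k,l}$ be the
product of these factors from time $k$ to time $l\ge k$, and let
$\Lambda=1+\tau_*\K_*$. From \eqref{eq:slope} and the positivity of the matrices,
\begin{equation}\label{eq:hyp}
\Big\|\frac{Dx_l}{Dx_k}\Big\|\asymp J_{k,l}\ge C^{-1}\Lambda^{l-k},\qquad
\frac{\partial\V_l}{\partial\V_k}=\frac{c_k}{c_l}J_{k,l}^{-2}\le C\Lambda^{k-l}.
\end{equation}
The last inequality uses $c_lJ_{k,l}\ge C^{-1}$ for $l>k$. In particular, norms of
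derivatives are multiplicative along orbits, up to constants.

\subsection{Properties of the Banach spaces}\label{banach}
Let $\W^s$ be the family of stable curves of \cite[Sections 3.1, 3.2 and 6.1]{DZ2},
for the class with $\tau_*/2$ in place of $\tau_*$. Its elements are short curves with
slope in $[-\K_*^{-1}-2\tau_*^{-1},-\K_*]$ and curvature at most a constant $B$. Each
lies in one homogeneity strip: either a central strip, or one of the strips
$(k+1)^{-2}\le\frac\pi2\mp\vf\le k^{-2}$. Up to subdivision, $\W^s$ is invariant under
every $T_Q^{-1}$. The constant $B$ may be any sufficiently large number, and we take it
large enough for the curves in the proof of Lemma~\ref{lem:tan}.

Fix $\alpha\in(0,1)$. Choosing the exponents in \cite[Section 3.3]{DZ2} small compared
with $\alpha$, we obtain a space $\B\ni1$ with the following properties.
\begin{itemize}
\item[(B1)] For $h\in\B$, $W\in\W^s$, Lipschitz $\psi$ and $f\in\C^\alpha(M)$,
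\[
|h(1)|\le C\|h\|_\B,\quad
\Big|\int_Wh\psi\,dm_W\Big|\le C\|h\|_\B|\psi|_{\rm Lip},\quad
\|fh\|_\B\le C|f|_{\C^\alpha}\|h\|_\B .
\]
Here $m_W$ is arclength and $|\cdot|_{\rm Lip}$ includes the supremum norm. The first
two bounds are in \cite[Sections 3.3 and 3.6]{DZ2}. The third is
\cite[Lemma 6.1]{DZ1}; see also \cite[Lemma 5.3]{DZ3}.
\item[(B2)] $\|\Lp_Q^n\|_\B\le C$ for all $Q\in\Q$ and $n\ge0$
\cite[Theorems 2.2 and 2.5]{DZ2}.
\item[(B3)] Put $\Pi h=h(1)\cdot1$. Each $Q_*\in\Q$ has a neighborhood on which
$\|\Lp_Q^n-\Pi\|_\B\le C\vartheta^n$, with uniform $C$ and $\vartheta<1$
\cite[Theorems 2.1, 2.3 and 2.6]{DZ2}.
\end{itemize}
We apply (B1) to functions obtained from $1$ by finitely many multiplications and
transfer operators. For these, the integral over $W$ has its literal meaning.

\begin{lemma}\label{lem:mom}
Let $Q$ lie in a neighborhood as in {\rm(B3)}, $|f|_{\C^\alpha}\le1$, $\mu(f)=0$ and
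$F=\sum_{j<N}\Lp_Q^jf$. Then $\|F^{2p}\|_\B\le C_pN^p$ for each integer $p\ge1$. In
particular, $\|F\|_{L^{2p}(\mu)}\le C_p\sqrt N$.
\end{lemma}

\begin{proof}
Ordering the times, $F^{2p}$ is a combination, with bounded coefficients, of the terms
$\Lp^{n_1}f\Lp^{n_2}f\cdots\Lp^{n_{2p}}f\,\Pi1$ with $0\le n_i<N$. Write each
$\Lp^{n_i}$ as $\Pi+(\Lp^{n_i}-\Pi)$ and expand. Since $\Pi f\Pi=0$, at most $p$ of the
$2p$ factors equal $\Pi$ in a nonzero term. The others are summable by (B3).
\end{proof}

\subsection{Long flights and near tangencies}

\begin{lemma}\label{lem:long}
Uniformly in $\Q$, a flight of length $\tau$ has $c,c_1\le C\tau^{-1/2}$. Among the
scatterers at distance in $[m,m+1)$ from a given one, at most $C$ come within distance
$1$ of a flight that leaves it.
\end{lemma}

\begin{proof}
A scatterer contains a disk of radius $\K_*<1/2$ tangent to it at any prescribed
boundary point. By Minkowski's theorem there is $e\in\Z^2\setminus\{0\}$ with
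$|e|\le C$, $s:=|e\cdot v^\perp|\le\K_*$ and $e\cdot v\ge1/2$. If $s>0$, take such a
disk a bounded distance ahead of the starting point, on the side from which its
translates by $e,2e,\dots$ approach the line of flight. One of the first $C/s$
translates cuts the line. Hence $s\le C/\tau$, which gives the second claim because
there are finitely many $e$.

Next take the disk tangent at the starting point. Its center is at distance
$\K_*|\sin\vf|\le\K_*(1-c^2/2)$ from the line. If $\tau$ is large, the flight passes
the translate of this disk by a bounded multiple of $e$ without cutting it. Thus
$c^2\le Cs\le C/\tau$. The bound on $c_1$ follows by time reversal.
\end{proof}

Let $b(x)$ be the distance from the flight of $x$ to the union of all scatterers other
than the two that it joins.

\begin{lemma}\label{lem:tan}
For $Q\in\Q$, $h\ge0$ and $0<\eta\le\tau_*/2$,
\[
\frac1\eta\int_{\{b\le\eta\}}h\,d\mu\le C\sup_{W\in\W^s}\int_Wh\,dm_W .
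\]
\end{lemma}

\begin{proof}
Fix the starting scatterer, a scatterer $\Gamma$ at distance in $[m,m+1)$ from it, and
a side on which $\Gamma$ is passed. If the flight comes within $\eta$ of $\Gamma$, it
is closest at an interior point, reached after a distance $\tau'\ge\tau_*/2$ with
$\tau'\asymp1+m$. Let $p(\theta)\in\partial\Gamma$ be the point on that side with
tangent parallel to $v$. The distance from the line to $\Gamma$ is
$\beta=\pm(p(\theta)-u)\cdot v^\perp$, and
\[
d\beta=\mp\big((c+\tau'\K)\,dr+\tau'\,d\vf\big),\qquad\tau'=(p(\theta)-u)\cdot v .
\]
So $|\nabla\beta|\asymp1+m$. Ignoring all other scatterers, each level set of $\beta$
is one decreasing curve of slope $-\K-c/\tau'$. Its curvature is bounded, since
$|d\tau'|\le C|dx|$ on it. It meets each homogeneity strip in one arc, which is a union
of boundedly many elements of $\W^s$.

By Lemma~\ref{lem:long}, only the part where $c\le C(1+m)^{-1/2}$ matters. For large
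$m$ this part lies in the strips with $k\ge C^{-1}m^{1/4}$, where $c\le k^{-2}$. By the
coarea formula, the contribution of $\Gamma$ is therefore at most
$C(1+m)^{-5/4}\sup_W\int_Wh\,dm_W$. Lemma~\ref{lem:long} allows us to sum over $\Gamma$.
\end{proof}

Put $\rho=\min\{c,c_1,b\}$, with $\rho=0$ for an infinite flight. The two lemmas and
\eqref{eq:DT} give
\begin{equation}\label{eq:rho}
\mu(\rho\le s)\le Cs,\qquad\tau\le C\rho^{-2},\qquad
\|DT\|\le C\rho^{-3},\qquad\|D^2T\|\le C\rho^{-7}.
\end{equation}
The set $\{\rho>0\}$ is open and $T$ is $\C^2$ on it. The sets $\{\rho\ge s\}$, $s>0$,
are compact. Since $|\nabla\rho|\le C\rho^{-3}$, the function $\rho$ stays within a
factor $2$ of $\rho(x)$ on the ball of radius $\rho(x)^4/C$ about $x$. We call a point
\emph{regular} if $\rho>0$ along its whole orbit; almost every point is regular.

\section{Proofs of Theorem~\ref{thm:finite} and Corollary~\ref{cor:spec}}\label{finite}

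We perturb one step of an orbit at a time. Let $T_{(k)}$, $-n_-\le k\le n_+$, be maps
from $\Q$. For $k\ne0$ they are fixed, while $T_{(0)}=T_t$ follows a path as in
Lemma~\ref{lem:path}. The relations $x_{k+1}=T_{(k)}x_k$ define
$\mathbf x=(x_{-n_-},\dots,x_{n_++1})$ as a function of $(t,x_0)$. If $x_0$ has law
$\mu$, so does each $x_k$. We write $b_k,\rho_k$ for the values of $b,\rho$ on the
flight from $x_k$ to $x_{k+1}$, and set $b_{n_++1}=\infty$.

\begin{proposition}\label{prop:var}
There are vectors $V_k(t,x_0)$ with $|V_k|\le C\ve\Lambda^{-|k|}$ such that for every
$\Psi\in\C^1$,
\[
\Big[\int\Psi(\mathbf x)\,d\mu\Big]_{t=0}^{t=1}
=\int_0^1\!\!\int\sum_k\partial_k\Psi(\mathbf x)\cdot V_k\,d\mu\,dt+\mathcal R,
\]
where
\[
|\mathcal R|\le C\ve\sum_k\Lambda^{-|k|}\sup_{t,\ \eta\le\tau_*/2}
\int|\Psi(\mathbf x)|\Big(\frac1{c_k}+\frac{1_{\{b_k\le\eta\}}}\eta\Big)d\mu .
\]
The constant $C$ depends only on $\Q$.
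\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:finite} given Proposition~\ref{prop:var}]
We may assume that $\Delta(Q,Q')$ is small and, by approximation, that $\Psi\in\C^1$.
Replace $T_Q$ by $T_{Q'}$ in one step at a time. Since $1/c\in L^1(\mu)$,
Lemma~\ref{lem:tan} with $h=1$ shows that the $j$th replacement changes the integral by
at most $C\Delta(Q,Q')(\sum_k\Lambda^{-|k-j|}l_k+|\Psi|_\infty)$. Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spec}]
Normalize $|f|_{\C^1}=|g|_{\C^1}=1$ and write $\Delta=\Delta(Q,Q')$. Let
\[
E(z)=\big[(z-\Lp_Q)^{-1}-(z-\Lp_{Q'})^{-1}\big]f(g).
\]
Theorem~\ref{thm:finite} gives $|(\Lp_Q^n-\Lp_{Q'}^n)f(g)|\le Cn\Delta$. Hence
$|E|\le C_a\Delta$ on $|z|=1+a$, for each $a>0$. Choose $\sigma_1$ slightly larger than
$\sigma$, with no spectrum of $\Lp_{Q_*}$ on $|z|=\sigma_1$. By \cite{KL}, near $Q_*$
the resolvents are uniformly bounded on this circle, and the eigenvalues outside it are
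bounded in number and close to those of $\Lp_{Q_*}$.

Multiply $E$ by $\prod_j(1-\varrho_j/z)$, where $\varrho_j$ runs over these eigenvalues
of both operators, with multiplicity. The product is holomorphic for $|z|\ge\sigma_1$.
By Hadamard's three circles theorem it is $O(\Delta^{s(z)})$ in the annulus, where
$s(z)=\log(|z|/\sigma_1)/\log((1+a)/\sigma_1)$. If $a$, $\sigma_1-\sigma$ and the circle
about $\varrho$ are small enough, then $s(z)\ge s$ on that circle, and the extra factor
is bounded below there. Integrating $E$ and $zE$ over it shows that $\Pi_Qf(g)$ and
$\Lp_Q\Pi_Qf(g)$ are $s$-H\"older in $Q$.

If $\varrho$ is simple, their quotient is the perturbed eigenvalue. We can choose
$f,g\in\C^1$ with $\Pi_{Q_*}f(g)\ne0$, because $\C^1$ is dense in $\B$ and $\B$ embeds
in the distributions \cite[Section 3.6]{DZ2}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:var}}

\noindent\emph{Slopes.} Start with the constant slope $\K_*$ at time $-n_-$ and
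propagate it by \eqref{eq:slope}. This gives slopes $\U_k$ for $k\le0$; put
$\U=\U_0$, a function of $x_0$. The time reversed construction, starting at time
$n_++1$, gives a slope $-\Ss$ at $x_1$. We claim that
\begin{equation}\label{eq:grad}
|\nabla\U|(x_0)\le C\sum_{k<0}\frac{\Lambda^{k}}{c_k},\qquad
|\nabla\Ss|(x_1)\le C\sum_{k>1}\frac{\Lambda^{-k}}{c_k}.
\end{equation}
On the $k$th flight, $|d\tau|\le|dr_k|+|dr_{k+1}|$ and $|dx_k|\le C\tau|dx_{k+1}|/c_k$.
So the differential of $\U_{k+1}$ at fixed $\U_k$ is at most $C|dx_{k+1}|/c_k$. An
invertible $2\times2$ matrix satisfies $\|A^{-1}\|=\|A\|/|\det A|$, so
$|dx_{k+1}|\le C(c_0/c_{k+1})J_{k+1,0}|dx_0|$. By \eqref{eq:hyp}, the $k$th flight
contributes at most $C/(c_kJ_{k+1,0})$ to $|\nabla\U|$. This proves the first bound,
and the second is its time reversal.

\smallskip\noindent\emph{The variation.} Solve \eqref{eq:var} for the flight from $x_0$
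to $x_1$ with $dt=1$, $d\vf_0=\U\,dr_0$ and $d\vf_1=-\Ss\,dr_1$. Writing
$R_0=c_0/(\K_0+\U)$ and $R_1=c_1/(\K_1+\Ss)$, the solution is
\begin{equation}\label{eq:sol}
d\theta=\Theta:=\frac{R_0\dot\nu_0+R_1\dot\nu_1+(\dot u_1-\dot u_0)\cdot v^\perp}
{\tau+R_0+R_1},\quad
dr_0=a:=\frac{\Theta-\dot\nu_0}{\K_0+\U},\quad dr_1=\frac{\Theta-\dot\nu_1}{\K_1+\Ss}.
\end{equation}
All three are $O(\ve)$. Let $V_0=a\,(1,\U)$, $\mathcal D=\partial_t+V_0\cdot\nabla_{x_0}$
and $V_k=\mathcal Dx_k$. The vector $V_0$ is contracted in the past and $V_1$ is
contracted in the future, so $|V_k|\le C\ve\Lambda^{-|k|}$ by \eqref{eq:hyp}. The
construction is symmetric under time reversal.

In \eqref{eq:sol}, every quantity at $x_1$ enters $a$ with a factor $O(\ve/\tau)$, and
$\Ss$ enters with a further factor $c_1$. Since $\|DT_t\|\le C\tau/c_1$, we obtain
$|\nabla a|\le C\ve(c_1^{-1}+|\nabla\U|+|\nabla\Ss|)$. The divergence with respect to
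$\mu$ therefore satisfies
\begin{equation}\label{eq:div}
|\dv_\mu V_0|=|\partial_ra+\partial_\vf(a\,\U)-a\,\U\tan\vf_0|
\le C\ve\sum_k\frac{\Lambda^{-|k|}}{c_k}.
\end{equation}

\smallskip\noindent\emph{Integration by parts.} Let $\phi(s)=\min\{1,\max\{s-1,0\}\}$
and $\chi=\prod_k\phi(2\rho_k/\eta)$. As a function of $(t,x_0)$, $\chi$ is Lipschitz.
It has compact support in the open set where all $\rho_k>0$, and there $\mathbf x$ is
$\C^1$ and $V_0$ is $\C^1$ in $x_0$. For each $t$ we have
$\int\dv_\mu(\chi\Psi V_0)\,d\mu=0$, so
\[
\Big[\int\chi\Psi\,d\mu\Big]_{t=0}^{t=1}=\int_0^1\!\!\int
\big(\chi\,\mathcal D\Psi+\chi\Psi\dv_\mu V_0+\Psi\,\mathcal D\chi\big)\,d\mu\,dt .
\]
The distance $b_k$ changes no faster than the endpoints of the flight and the
scatterers move, and the scatterers move only when $k=0$. Hence
$|\mathcal D\rho_k|\le C\ve\Lambda^{-|k|}$ almost everywhere, and
\[
|\mathcal D\chi|\le C\ve\sum_k\Lambda^{-|k|}\frac{1_{\{\rho_k\le\eta\}}}\eta
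\le C\ve\sum_k\Lambda^{-|k|}\Big(\frac1{c_k}+\frac1{c_{k+1}}
+\frac{1_{\{b_k\le\eta\}}}\eta\Big).
\]
Combine this with \eqref{eq:div} and let $\eta\to0$, so that $\chi\to1$ almost
everywhere. \qed

\section{Proof of Theorem~\ref{thm:var}}\label{upper}

Take $\alpha=\gamma/2$ in Section~\ref{banach}. Let $\mathcal N$ be a neighborhood of
$Q_*$ on which (B3) holds, of sufficiently small diameter. Fix distinct
$Q_0,Q_1\in\mathcal N$, with $\ve$ and $Q_t$ as in Lemma~\ref{lem:path}.

We need to know that a Birkhoff sum has bounded size at each scale. Let
$|g|_{\C^\alpha}\le1$ and $\mu(g)=0$. Put $P=T_t\circ T_1^{j-1}$ if $j\ge1$, and
$P=\mathrm{id}$ if $j=0$. Define
\begin{equation}\label{eq:H}
H=\sum_{n=0}^{N-1}g\circ T_0^n\circ P .
\end{equation}
Call a function $h$ on $\widehat M$ \emph{$\delta$-oscillating} if $h=\dv Y$ (the flat
divergence), where $|Y|_{\C^k}\le\delta^{1-k}$ for $k=0,1,2$. For a function $w$ on
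$M$, put $\osc_\delta w(x)=\operatorname{ess\,sup}_{|z-x|<\delta}|w(z)-w(x)|$.

\begin{proposition}\label{prop:osc}
If $\delta$ is small, $h$ is $\delta$-oscillating and $w$ is bounded, then
\[
\Big|\int whH\,d\mu\Big|\le C(j+1+N\delta)|w|_\infty+CN\int\osc_\delta w\,d\mu .
\]
This also holds for the constant path $Q_t\equiv Q\in\mathcal N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:var} given Proposition~\ref{prop:osc}]
Let $\|f\|_\gamma,\|g\|_\gamma\le1$. The term $n=0$ of $\vs_Q$ does not depend on $Q$,
so it suffices to treat $S_Q(f,g)=\sum_{n\ge1}\mu(\bar f\cdot\bar g\circ T_Q^n)$.

\smallskip\noindent\emph{Step 1: removing high frequencies.}
Let $f=\sum_{m\ge0}f_m$ be the Littlewood--Paley decomposition on $\widehat M$. Then
$|f_m|_{\C^k}\le C_k2^{m(k-\gamma)}$, and $f_m$ has frequencies of size $\asymp2^m$ for
$m\ge1$. Inverting the Laplacian shows that $2^{m\gamma}f_m$ and the components of
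$2^{m(\gamma-1)}\nabla f_m$ are bounded multiples of $2^{-m}$-oscillating functions.
Apply Proposition~\ref{prop:osc}, with $w=1$, to the first $Cm$ terms of $S_Q(f_m,g)$,
and (B3) to the rest. For large $m$ this gives
\[
|S_Q(f_m,g)|\le C2^{-m\gamma}|g|_{\C^\alpha},\qquad Q\in\mathcal N.
\]
By time reversal the same holds with the roles of $f$ and $g$ exchanged. Choose $m_*$
with $2^{-m_*}\asymp\ve$. At a cost $O(\ve^\gamma)$, we replace $f$ and $g$ by their
partial sums over $m\le m_*$. After subtracting the means, $f$ and $g$ are smooth, have
mean zero and are bounded in $\C^\alpha$.

\smallskip\noindent\emph{Step 2: reduction to one step.}
Choose $N\asymp\log(1/\ve)$ with $\vartheta^N\le\ve$, and put
\[
F=\sum_{j<N}f\circ T_1^{-j},\qquad G=\sum_{k<N}g\circ T_0^k,\qquad
a_{j,k}=\mu(f\circ T_1^{-j}\cdot g\circ T_0^k).
\]
By (B3), $|a_{j,k}|=|(g\Lp_0^k\Lp_1^jf)(1)|\le C\vartheta^{j+k}$. Hence
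\[
\mu(F\cdot G\circ T_1)-\mu(F\cdot G\circ T_0)=\sum_{j,k<N}(a_{j+1,k}-a_{j,k+1})
=S_{Q_1}(f,g)-S_{Q_0}(f,g)+O(\ve).
\]
We apply Proposition~\ref{prop:var} to the left side, with $n_\pm=N$, $T_{(k)}=T_1$ for
$k<0$, $T_{(k)}=T_0$ for $k>0$, and
\[
\Psi(\mathbf x)=F(x_0)G(x_1)=\sum_{j<N}f(x_{-j})\sum_{k<N}g(x_{1+k}).
\]

\smallskip\noindent\emph{Step 3: the remainder.}
By Lemma~\ref{lem:mom} and its time reversal,
\[
\int|\Psi|c_k^{-1}\,d\mu\le\|F\|_{L^6(\mu)}\|G\|_{L^6(\mu)}\|c^{-1}\|_{L^{3/2}(\mu)}\le CN .
\]
For the near tangencies use $2|\Psi|\le F(x_0)^2+G(x_1)^2$. If $k\ge0$, then
$F(x_0)^2=h(x_k)$, where $h$ is $F^2$ or $\Lp_0^{k-1}\Lp_t(F^2)$. So $\|h\|_\B\le CN$ by
(B2) and Lemma~\ref{lem:mom}. If $k<0$, then $F(x_0)^2\le Ck^2+2\tilde F(x_k)^2$, where
$\tilde F$ is a shorter sum of the same kind. In both cases, Lemma~\ref{lem:tan} and
(B1) give
\[
\frac1\eta\int_{\{b_k\le\eta\}}F(x_0)^2\,d\mu\le C(N+k^2).
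\]
Time reversal gives the same bound for $G(x_1)^2$. Thus
$|\mathcal R|\le C\ve N\le C\omega_\gamma(\ve)$.

The main term consists of two parts which are exchanged by time reversal. It remains to
bound, uniformly in $t$,
\begin{equation}\label{eq:main}
\sum_{j<N}\int\nabla f(x_{-j})\cdot V_{-j}\;G(x_1)\,d\mu .
\end{equation}

\smallskip\noindent\emph{Step 4: the case $\gamma=1$.}
The functions $\nabla f_m$ are uniformly bounded and almost orthogonal on $\widehat M$,
so $\|\nabla f\|_{L^2(\mu)}\le C\sqrt{m_*}$. By the Cauchy--Schwarz inequality,
\eqref{eq:main} is at most $C\ve\sqrt{m_*N}\le C\omega_1(\ve)$.

\smallskip\noindent\emph{Step 5: the case $\gamma<1$.}
Since $|G|\le CN$, the frequencies $m\le m_*/2$ contribute at most
$C\ve^{(1+\gamma)/2}N\le C\ve^\gamma$ to \eqref{eq:main}. Let $m_*/2<m\le m_*$ and
$\delta=2^{-m}\le C\sqrt\ve$. Choose $L\asymp\log N$ with $\Lambda^{-L}\le N^{-3}$.
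Regarding $V_{-j}$ as a function of $x_{-j}$, we claim that
\begin{equation}\label{eq:oscV}
\int\osc_\delta V_{-j}\,d\mu\le C\ve N^{-2},\qquad0\le j\le L .
\end{equation}

By \eqref{eq:rho}, outside a set of measure $CLN^{-3}$ we have $\rho_k\ge N^{-3}$ for
all $|k|\le2L$. For such a point, moving $x_{-j}$ by $\delta$ moves each $x_k$,
$|k|\le2L$, by at most $\delta(CN^9)^{4L}\le\ve^{1/4}$, and crosses no singularity. Here
we used that $\ve$ is small and $L\log N=O((\log\log(1/\ve))^2)$. By \eqref{eq:slope}
and \eqref{eq:hyp}, the slopes $\Ss$ and $\U_k$, $-L\le k\le0$, then change by at most
$C(\ve^{1/4}+\Lambda^{-L})$. Now
\[
V_{-j}=\pm a\,J_{-j,0}^{-1}\,(1,\U_{-j}).
\]
By \eqref{eq:sol} and \eqref{eq:slope}, $a/\ve$ and each factor of $J_{-j,0}^{-1}$ are
uniformly Lipschitz in the points and slopes, and products of consecutive factors are
bounded. So $V_{-j}$ changes by at most $C\ve LN^{-3}$. This proves \eqref{eq:oscV}.

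For $j\le L$, integrate in the variable $x_{-j}$ and apply Proposition~\ref{prop:osc}
with $P=T_t\circ T_1^j$, taking for $w$ the components of $V_{-j}$. For $j>L$, use
$|G|\le CN$. The contribution of $f_m$ to \eqref{eq:main} is at most
\[
C\ve2^{m(1-\gamma)}\Big(\sum_{j\le L}\big((j+2+N\delta)\Lambda^{-j}+N^{-1}\big)
+\sum_{j>L}N\Lambda^{-j}\Big)\le C\ve2^{m(1-\gamma)}.
\]
Summing over $m\le m_*$ gives $C\ve^\gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:osc}}
For $z\in M$, let $(z_n)_{n\ge0}$ be the orbit that follows first the $j$ factors of $P$
and then $T_0$, so that $H(z)=\sum_{j\le n<j+N}g(z_n)$. The next lemma allows
$N=\infty$, with $H$ integrated term by term.

\begin{lemma}\label{lem:loc}
Let $\delta$ be small. For almost every $z$ with $B(z,3\delta)\subset M$ there are an
integer $n(z)\le C\log(1/\delta)$ and a number $R(z)$ with the following property. Let
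$H_*(z)$ be the sum of those terms of $H(z)$ with $n\le n(z)$. If $\psi$ is supported
in $B(z,\delta)$, $|\psi|\le\delta^{-2}$ and $|\nabla\psi|\le\delta^{-3}$, then
\[
\Big|\int\psi H\,dx-H_*(z)\int\psi\,dx\Big|\le R(z).
\]
Moreover $\|R\|_{L^4(\mu)}\le C(j+1)$, uniformly in $\delta$ and $N$. If $j=0$, then
$n(z)/\log(1/\delta)\to1/\lambda$ almost everywhere as $\delta\to0$, where $\lambda>0$
is the Lyapunov exponent of $T_0$.
\end{lemma}

\begin{proof}
Put $s_n=\delta\|Dz_n/Dz\|$. Let $n(z)$ be the first $n\ge0$ with
$s_n>s_*\rho_n^{20}$, where $s_*$ is a small constant, and put $s=s_{n(z)}$. The bound
on $n(z)$ follows from \eqref{eq:hyp}. If $j=0$, the ergodic theorems and
$\log\rho\in L^1(\mu)$ give $\log s_n=\log\delta+\lambda n+o(n)$ and $\log\rho_n=o(n)$.
This proves the last claim.

\smallskip\noindent\emph{Distortion.} We show by induction on $n\le n(z)$ that
$y\mapsto y_n$ is smooth on $B(z,2\delta)$, and that the entries of its derivative are
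within a factor $2$ of those at $z$. Suppose this holds for all $k<n$. Then
$|y_k-z_k|\le4s_k\le4s_*\rho_k^{20}$, so \eqref{eq:rho} applies near $z_k$. Recall that
the entries of $-DT$ are bounded below. For $y,y'\in B(z,2\delta)$, the logarithms of
corresponding entries at $y_k$ and $y_k'$ therefore differ by at most
\[
C\rho_k^{-7}s_k|y-y'|/\delta\le Cs_k^{1/2}|y-y'|/\delta .
\]
By \eqref{eq:hyp}, $\sum_{k<n(z)}s_k^{1/2}\le Cs_*^{1/2}$. Entrywise bounds pass to
products of positive matrices, so the induction closes if $s_*$ is small. We also find
that the logarithms of the entries of $Dy_n/Dy$ are $C/\delta$-Lipschitz in $y$.

If $n(z)\ge1$, then $s\le Cs_*\rho_{n(z)-1}^{17}\le\rho_{n(z)-1}$. If $n(z)=0$, then
$s=\delta$. In both cases $s\le1$, and $\cos\vf\ge s/2$ on the image of $B(z,2\delta)$
at time $n(z)$.

\smallskip\noindent\emph{The estimate.} For $n\le n(z)$, the oscillation of $g(y_n)$ on
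the ball is at most $Cs_n^\alpha$, and these numbers have bounded sum. For the later
terms, cover the support of $\psi$ by parallel segments of slope $\K_*$ and length
$2\delta$. At time $n(z)$, each segment has become a union of at most $C/s$ curves in
$\iota\W^s$. The image of $\delta\psi$ times arclength has a density with Lipschitz norm
at most $C/s^2$. By time reversal and (B1)--(B3),
\[
\Big|\int\psi(y)g(y_n)\,dy\Big|\le C\min\{1,\;s^{-3}\vartheta^{\,n-\max\{j,n(z)\}}\},
\qquad n\ge\max\{j,n(z)\}.
\]
We may therefore take $R(z)=C(1+\log(1/s))$.

\smallskip\noindent\emph{The tail of $R$.} Let $A_i=\{2^{-i-1}<s\le2^{-i}\}$. On $A_i$
there is a time $n$ with $s_n\asymp2^{-i}$ and $\rho_n\le r_i:=C2^{-i/20}$. Discard the
points with $\rho_k\le r_i$ for some $k<j$, which have measure at most $Cjr_i$. For the
others, $n=j+l$ with $l\ge0$, and $C^{-1}\le\|DP\|\le(C2^i)^j$. Hence $y=z_n$ satisfies
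\begin{equation}\label{eq:window}
\rho(y)\le r_i,\qquad
C^{-1}2^{-i}(C2^i)^{-j}\le\delta\|DT_0^l(T_0^{-l}y)\|\le C2^{-i}.
\end{equation}
For fixed $y$, this norm grows at least geometrically in $l$, by \eqref{eq:hyp}. So
\eqref{eq:window} holds for at most $C(i+1)(j+1)$ values of $l$. Since each $z_n$ has
law $\mu$,
\[
\mu(A_i)\le Cjr_i+\sum_l\mu\{y:\eqref{eq:window}\text{ holds}\}\le C(i+1)(j+1)2^{-i/20}.
\]
The bound on $\|R\|_{L^4(\mu)}$ follows.
\end{proof}

We can now prove the proposition. Let $\kappa$ be a smooth radial probability density
supported in the unit disk, and $\kappa_\delta=\delta^{-2}\kappa(\cdot/\delta)$. Write
$h=\int h_z\,dz$, where $h_z=\dv(\kappa_\delta(\cdot-z)Y)$. Each $h_z$ has integral zero
and is a bounded multiple of a function $\psi$ as in Lemma~\ref{lem:loc}. The points $z$
within $3\delta$ of $\partial M$ contribute at most $CN\delta|w|_\infty$. For the other
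$z$, replace $w\cos\vf$ by its value at $z$. The total error is at most
$CN(\delta|w|_\infty+\int\osc_\delta w\,d\mu)$. By Lemma~\ref{lem:loc}, what remains is
at most $C|w|_\infty\int R\,d\mu\le C(j+1)|w|_\infty$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{lower}

The idea is that the two-sided Birkhoff sum of a smooth function is an invariant
distribution which is rough at a positive proportion of scales. If the variance were too
regular in $t$, invariance would force this distribution to be smoother than it is.

Take $\alpha=\gamma/2$, with $\gamma=1$ for part (b), and write $T=T_0$. We first choose
a smooth $g$ with $g\circ\iota=g$, $\mu(g)=0$ and $\vs_{Q_0}^2(g)>0$. Let $\zeta\ge0$ be
a radial bump of height $1$ and small radius $s$, centered on $\{\vf=0\}$. Use
$\mu(\zeta\cdot\zeta\circ T^n)\ge0$ for $0<|n|\le C\log(1/s)$, and (B3) for larger
$|n|$. This gives $\vs^2_{Q_0}(\zeta)\ge C^{-1}s^2-Cs^4\log(1/s)>0$, so we may take
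$g=\bar\zeta$.

Define distributions $Z_t$ by
\[
\la Z_t,\psi\ra=\vs_{Q_t}(g,\psi)=\sum_{n\in\Z}\mu(\psi\cdot g\circ T_t^n),
\]
and put $Z=Z_0$. Each $Z_t$ is invariant under $T_t$ and $\iota$. By (B3), for small $t$,
\begin{equation}\label{eq:crude}
|\la Z_t,\psi\ra|\le C(n|\psi|_\infty+\vartheta^n|\psi|_{\C^\alpha})
\qquad\text{for all }n\ge1.
\end{equation}
Given a nonzero smooth $\chi$ with compact support in the interior of $M$, define the
distribution $\mathbf z(\psi)=\la Z,\chi\psi\ra$ on $\widehat M$. Put
$A_m=\kappa_{2^{-m}}*\mathbf z$.

\begin{lemma}\label{lem:rough}
We have $\sup_m\|A_m-A_{m-1}\|_{L^4}<\infty$, and $A_m/\sqrt m$ does not tend to zero in
measure.
\end{lemma}

For a compact set $U'$, let $\mathcal A_\ell(U')$ consist of the sums
$\psi=\sum_{m=0}^\ell\psi_m$, where $\psi_m$ is smooth, is supported in $U'$ and
satisfies $|\psi_m|_{\C^k}\le2^{m(k-1)}$ for $k=0,1,2$. We call a smooth vector field
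$X$ on an open subset $U$ of the interior of $M$ \emph{tame} if the following holds for
every compact $U'\subset U$. The condition depends on which part of the theorem is being
proved.
\begin{itemize}
\item[(a)] $\sup_{\psi\in\mathcal A_\ell(U')}|\la Z,X\psi\ra|=o(\ell)$ as
$\ell\to\infty$.
\item[(b)] $|\la Z,X\psi\ra|\le C_{U'}|\psi|_{\C^1}$ for smooth $\psi$ supported in $U'$.
\end{itemize}

\begin{lemma}\label{lem:tame}
If part {\rm(a)} or {\rm(b)} of Theorem~\ref{thm:sharp} fails, there is a disk on which
all smooth vector fields are tame in the corresponding sense.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} given the lemmas]
Suppose that one part fails. Take $\chi$ supported in the disk of Lemma~\ref{lem:tame},
so that $\chi\partial_r$ and $\chi\partial_\vf$ are tame.

(a) The kernel $\kappa-\kappa_2$ has integral zero, so it is the divergence of a smooth
compactly supported field. Testing $A_m-A_{m-1}$ against its sign gives
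$\|A_m-A_{m-1}\|_{L^1}=\mathbf z(\dv Y_m)$, where $|Y_m|_{\C^k}\le C2^{m(k-1)}$ for
$k\le2$. We may cut $Y_m$ off away from the support of $\chi$. Tameness then yields
$\sum_{m\le\ell}\|A_m-A_{m-1}\|_{L^1}=o(\ell)$. By Lemma~\ref{lem:rough} and H\"older's
inequality,
\[
\sum_{m\le\ell}\|A_m-A_{m-1}\|_{L^2}^2
\le C\sum_{m\le\ell}\|A_m-A_{m-1}\|_{L^1}^{2/3}=o(\ell).
\]
The function $|\hat\kappa(\xi)-\hat\kappa(2\xi)|$ is bounded below on some annulus
$c_*\le|\xi|\le2c_*$. Plancherel's theorem gives
$\sum_{|\xi|\le2^\ell}|\hat{\mathbf z}(\xi)|^2=o(\ell)$. Since $\hat\kappa$ decays
rapidly, $\|A_\ell\|^2_{L^2}=o(\ell)$. This contradicts Lemma~\ref{lem:rough}.

(b) The derivatives $\partial_r\mathbf z$ and $\partial_\vf\mathbf z$ are bounded
functionals on $\C^1(\widehat M)$. By the Hahn--Banach theorem, they are sums of
measures and first derivatives of measures. Inverting the Laplacian expresses
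$\mathbf z$, up to its mean, as a finite sum of classical Fourier multipliers of order
at most zero applied to measures. By the Calder\'on--Zygmund weak $(1,1)$ inequality,
the $A_m$ are bounded in weak $L^1$. This again contradicts Lemma~\ref{lem:rough}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rough}}
Let $H$ be as in \eqref{eq:H} with $j=0$ and $N=\infty$, so that $Z=H+H\circ\iota-g$.
Put $\tilde\chi=\chi\,d\mu/dx$. We apply Lemma~\ref{lem:loc} at $z$ and at $\iota z$,
with $\delta\asymp2^{-m}$ and $m$ large. The function
$(\kappa_{2^{-m}}-\kappa_{2^{1-m}})(z-\cdot)\tilde\chi$ has integral $O(2^{-m})$, while
$|H_*|\le Cm$. This proves the first claim. In the same way,
\[
A_m=\tilde\chi\,(H_*+H_*\circ\iota)+O(1)\quad\text{in }L^4 .
\]

Let $G_n=\sum_{k<n}g\circ T^k$ and $N=\lfloor m\log2/\lambda\rfloor$. Then
$H_*(z)=G_{n(z)+1}(z)$ and $n(z)/N\to1$ almost everywhere. By Lemma~\ref{lem:mom},
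$\|G_n\|_{L^4(\mu)}\le C\sqrt n$. Serfling's maximal inequality \cite{Se} upgrades this
to $\|\max_{k\le n}|G_k|\|_{L^4(\mu)}\le C\sqrt n$. By stationarity,
$(H_*-G_N)/\sqrt N\to0$ in measure.

Suppose that $A_m/\sqrt m\to0$ in measure. Then $\chi(G_N+G_N\circ\iota)/\sqrt N\to0$ in
measure, and hence in $L^2(\mu)$, since it is bounded in $L^4(\mu)$. On the other hand,
(B1) and (B3) give
\begin{align*}
\mu(\chi^2\cdot g\circ T^{-i}\cdot g\circ T^{-k})
&=\mu(\chi^2)\,\mu(g\cdot g\circ T^{k-i})+O(\vartheta^k),&&0\le i\le k,\\
\mu(\chi^2\cdot g\circ T^{-i}\cdot g\circ T^{k})
&=\big(g\Lp_0^k(\chi^2\Lp_0^ig)\big)(1)=O(\vartheta^{i+k}),&&i,k\ge0.
\end{align*}
The same holds with $\chi\circ\iota$ in place of $\chi$. Summing,
\[
\mu\big(\chi^2(G_N+G_N\circ\iota)^2\big)=2N\mu(\chi^2)\,\vs^2_{Q_0}(g)+O(1),
\]
which is a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:tame}}

\noindent\emph{Step 1: the map moves.} We claim that $\partial_tT_t|_{t=0}$ does not
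vanish identically. Otherwise \eqref{eq:var} gives
\[
\dot\nu=\dot\nu_1,\qquad\tau\dot\nu=(\dot u_1-\dot u)\cdot v^\perp
\]
on every flight with $\rho>0$. The endpoints of such a flight can be varied
independently, and any two scatterers are joined by a chain of such flights. So
$\dot\nu$ is a constant $\nu_*$, and $\dot u=\nu_*u^\perp+w_\Gamma$ on each scatterer
$\Gamma$, for some vector $w_\Gamma$. The second equation says that $w_\Gamma$ does not
depend on $\Gamma$. Periodicity of $\dot u$ then forces $\nu_*=0$, contrary to the
hypothesis of the theorem.

Hence there is a disk $U$ on which $\Phi_t=T\circ T_t^{-1}$ is smooth for small $t$ and
$X=\partial_t\Phi_t|_{t=0}$ does not vanish.

\smallskip\noindent\emph{Step 2: $X$ is tame.} For $\psi$ with compact support in $U$
and small $t$, invariance gives
\begin{equation}\label{eq:inv}
\la Z,\psi\circ\Phi_t-\psi\ra=\la Z-Z_t,\ \psi\circ\Phi_t-\psi\circ T\ra .
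\end{equation}
If (b) fails, polarization and the uniform boundedness principle give
$\|Z_t-Z\|_{(\C^1)'}\le Ct$. Divide \eqref{eq:inv} by $t$ and let $t\to0$. This shows
that $X$ is tame.

If (a) fails for some $\gamma$, polarization gives
$\la Z_t-Z,f\ra=o(\omega_\gamma(t))$ for each $f\in\C_*^\gamma$. By \eqref{eq:crude},
$Z_t$ belongs to the Besov space $B^{-\gamma}_{1,1}(\widehat M)$. This space is
isomorphic to $\ell^1$, and its dual is $\C_*^\gamma$ \cite{Me}. By Schur's theorem,
weakly convergent sequences in it converge in norm. Thus
$\|Z_t-Z\|_{(\C_*^\gamma)'}=o(\omega_\gamma(t))$, and \eqref{eq:inv} is
$o(\omega_\gamma(t))\|\psi\|_\gamma$.

The flow $e^{tX}$ differs from $\Phi_t$ by $O(t^2)$. So $\psi\circ\Phi_t-\psi\circ e^{tX}$
is $O(t^{3\gamma/2})\|\psi\|_\gamma$ uniformly and $O(1)\|\psi\|_\gamma$ in $\C^\alpha$.
Put $D_t\psi=\psi\circ e^{tX}-\psi$. By \eqref{eq:crude},
\begin{equation}\label{eq:Dt}
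|\la Z,D_t\psi\ra|\le o(\omega_\gamma(t))\,\|\psi\|_\gamma ,
\end{equation}
uniformly for $\psi$ supported in a given compact subset of $U$. Now let
$\psi=\sum\psi_m\in\mathcal A_\ell(U')$.

Suppose $\gamma=1$. Then $\|\psi\|_1\le C$ and $|\psi|_{\C^2}\le C2^\ell$. For
$t=4^{-\ell}$, the function $X\psi-t^{-1}D_t\psi$ is $O(2^{-\ell})$ uniformly and
$O(2^\ell)$ in $\C^1$. By \eqref{eq:crude} and \eqref{eq:Dt}, $\la Z,X\psi\ra=o(\ell)$.

Suppose $\gamma<1$. Iterating the identity $D_{2s}=2D_s+D_s^2$ gives
\[
X\psi_m=t^{-1}D_t\psi_m-\sum_{k\ge0}2^kt^{-1}D^2_{2^{-k-1}t}\psi_m ,
\]
with convergence in $\C^\alpha$. We have $\|\psi_m\|_\gamma\le C2^{m(\gamma-1)}$ and
$\|D_s\psi_m\|_\gamma\le Cs2^{m\gamma}$. Take $t=2^{-m}$ and apply \eqref{eq:Dt} to each
term. This gives $|\la Z,X\psi_m\ra|\le o(1)(1+\sum_k2^{-k\gamma})$ as $m\to\infty$.
Summing over $m$, we again get $\la Z,X\psi\ra=o(\ell)$.

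\smallskip\noindent\emph{Step 3: two directions.} Sums of tame fields are tame. So are
their multiples by smooth functions $w$, because $wX\psi=X(w\psi)-(Xw)\psi$ and the last
term is bounded by \eqref{eq:crude}. By the invariance of $Z$, tameness is preserved by
$\iota_*$, and by $T_*$ on sets where $T$ is smooth.

Choose a regular point of $U$. The two components of either $X$ at this point or
$\iota_*X$ at its reflection have a nonnegative product. By \eqref{eq:DT}, the image of
that field under $T$ is a tame field $Y$ with strictly positive slope on some disk
$U_1$. Then $\iota_*Y$ is tame and has strictly negative slope on $\iota U_1$. By
ergodicity, some regular point of $U_1$ is carried into $\iota U_1$ by an iterate $T^n$,
$n\ge0$. Near its image, $T^n_*Y$ and $\iota_*Y$ are tame and have slopes of opposite
signs. They span the tangent space there, so every smooth field is tame on a small disk.
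\qed

\end{document}
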